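# The Position of the Heat Capacity Peak in a Finite 2D Ising Model of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice Ising model with free boundary conditions is considered on an arbitrary simply connected Lipschitz shape containing $N$ spins. For large $N$ the heat capacity peak is proved to lie on the low-temperature side of Onsager's critical point, at a distance of exact order $1/\sqrt N$. The shift is at least an absolute constant divided by the inradius of the lattice. Its amplitude is determined by the maxima of an explicit function of the Riemann map of the shape. The proof rests on a sign inequality for the three-point energy cumulant of the scaling limit, valid at and above the critical temperature.

**Keywords:** partition function, heat capacity, critical point, shift exponent, free boundary.

## 1. Introduction

A finite spin system has no singularity, and its critical point is usually read from the peak of the heat capacity. Malsagov, Karandashev and Kryzhanovsky [1] computed this peak for square lattices with free boundaries and up to $10^6$ spins. They fitted the peak $\beta_c$ of the heat capacity and the peak $\beta_c^*$ of the energy variance by

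$$\beta_c=\beta_{ONS}\Big(1+\frac{5}{4\sqrt N}\Big),\qquad \beta_c^*=\beta_{ONS}\Big(1+\frac1{\sqrt N}\Big). \tag{1}$$

They also described the whole curve by inserting two fitted parameters into Onsager's solution [2].

A shift of order $1/\sqrt N$ for free boundaries has been expected since the work of Ferdinand and Fisher [3]. It does not follow from finite-size scaling alone. On a torus its amplitude changes sign with the aspect ratio [3], and for Brascamp–Kunz boundaries it vanishes [4]. For free boundaries there are exact results on infinite strips [5] and numerical results on rectangles [6, 7]. Baxter [8] and Hucht [9] obtained determinant formulae for the rectangle, and Hucht derived its scaling function.

In general domains, critical energy correlations are known [10, 11], and near-critical continuum correlations are analytic in the mass [12]. Feng [13] compares the finite and bulk specific heats for plus boundaries inside the critical window. We know of no proof, even for the square, that the free-boundary shift has a nonzero amplitude of definite sign.

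This paper gives such a proof for every simply connected Lipschitz shape, together with a lower bound that is uniform over shapes.

## 2. Basic expressions

Let $\Omega\subset\mathbb C$ be a bounded simply connected Lipschitz domain with area $|\Omega|$ and inradius $r$. Take the closed unit lattice squares contained in $L\Omega$, and keep the largest cluster of squares connected through common sides. Its $N\sim|\Omega|L^2$ vertices carry spins $s_i=\pm1$, and $E$ is its set of edges. The unit square gives the lattices of [1].

With $\varepsilon_e=s_is_j$ for $e=ij$, put

$$Z=\sum_s e^{\beta\sum_{e\in E}\varepsilon_e},\qquad \sigma^2=\frac1N\frac{\partial^2\ln Z}{\partial\beta^2},\qquad C=\beta^2\sigma^2 .$$

Let $\beta_c$ and $\beta_c^*$ be any global maximum points of $C$ and $\sigma^2$ on $\beta\ge0$. For the infinite lattice, Onsager's solution gives

$$\sigma_\infty^2=\frac8\pi\ln\frac1{|\beta-\beta_{ONS}|}+O(1)\quad\text{near}\quad\beta_{ONS}=\tfrac12\ln(1+\sqrt2). \tag{2}$$

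Away from this point, $\sigma^2_\infty$ and $\beta^2\sigma_\infty^2$ are bounded.

Let $\varphi$ map $\Omega$ conformally onto the upper half-plane, and put

$$A(z,w)=\frac{\sqrt{\varphi'(z)}\sqrt{\varphi'(w)}}{\varphi(z)-\varphi(w)},\qquad B(z,w)=\frac{i\sqrt{\varphi'(z)}\,\overline{\sqrt{\varphi'(w)}}}{\varphi(z)-\overline{\varphi(w)}},\qquad \rho=\frac{\operatorname{Im}\varphi}{|\varphi'|}.$$

The kernels $A$ and $B$ are $2\pi$ times the Garabedian and Szegő kernels. They are conformally covariant, and in the unit disc they equal $1/(z-w)$ and $1/(1-z\bar w)$. Koebe's theorem gives $\rho\le2r$.

Define real-linear maps of $\mathbb C=\mathbb R^2$ by

$$G(z,w)\eta=\frac{A(z,w)\bar\eta+B(z,w)\eta}{2\pi}. \tag{3}$$

Let $\mathcal G$ be the operator on $L^2(\Omega;\mathbb R^2)$ with this kernel, and let $\mu_j$ be its complex eigenvalues, with multiplicity. Lemma 1 below shows that $\sum|\mu_j|^3<\infty$. We set

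$$D(x)={\det}_3(1-x\mathcal G)=\prod_j(1-x\mu_j)e^{x\mu_j+x^2\mu_j^2/2},$$

$$\Psi(x)=\tfrac12(\ln D)''=\frac12\sum_j\Big(\mu_j^2-\frac{\mu_j^2}{(1-x\mu_j)^2}\Big). \tag{4}$$

We write $\|\cdot\|_p$ for Schatten norms and use their standard properties [14]. In particular, $|\det_3(1+X)|\le\exp O(\|X\|_3^3)$, and $\det_3$ is Lipschitz on $\|\cdot\|_3$-bounded sets. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $\Omega$. The constants $c_0,\dots,c_3$ are absolute.

## 3. The results

**Theorem 1.** *There is an absolute constant $c_0>0$ such that the following holds for every $\Omega$.*

*(a) The function $\Psi$ is real analytic on $\mathbb R$, is strictly increasing on $(-\infty,c_0/r]$, and tends to $-\infty$ as $|x|\to\infty$. Its global maximum points therefore form a finite nonempty set $\mathcal X\subset[c_0/r,\infty)$.*

*(b) As $L\to\infty$, the distances from $4L(\beta_c-\beta_{ONS})$ and from $4L(\beta_c^*-\beta_{ONS})$ to $\mathcal X$ tend to zero.*

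Consequently

$$\beta_c=\beta_{ONS}\Big(1+\frac{a_N}{\sqrt N}\Big),\qquad a_N=O(1),\qquad \liminf a_N\ge\frac{c_0\sqrt{|\Omega|}}{4\beta_{ONS}\,r}\ge\frac{c_0\sqrt\pi}{4\beta_{ONS}}. \tag{5}$$

Theorem 1 is derived from two further statements. The first describes the shape of the peak with no fitted parameters. For rectangles, the scaling function was derived in a different form in [9].

**Theorem 2.** *We have $\sigma^2(\beta_{ONS})=\frac4\pi\ln N+O(1)$. The function $D$ has no real zeros, and uniformly for bounded real $x$,*

$$\sigma^2\Big(\beta_{ONS}+\frac x{4L}\Big)-\sigma^2(\beta_{ONS})\to\frac{16}{|\Omega|}\Psi(x). \tag{6}$$

*The same holds for $C$, with the limit multiplied by $\beta_{ONS}^2$.*

The second statement fixes the sign of the shift. It plays for the energy the role that the Griffiths–Hurst–Sherman inequality [15] plays for spins. The function $m$ below represents a local excess of temperature.

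**Theorem 3.** *Let $0\le m\in C_c^\infty(\Omega)$, and let $G_m$ be the kernel of $\mathcal G_m=(1+\mathcal Gm)^{-1}\mathcal G$. For distinct points $z_1,z_2,z_3\in\Omega$ outside the support of $m$,*

$$\operatorname{tr}\big[G_m(z_1,z_2)\,G_m(z_2,z_3)\,G_m(z_3,z_1)\big]\le0 .$$

## 4. Extension of Onsager's solution to a finite lattice

### 4.1. The limiting operator

**Lemma 1.** *We have $\|\mathcal G\|_3<\infty$, $\langle h,\mathcal Gh\rangle\ge0$, and*

$$\|\mathcal G\|\le c_1r,\qquad \|\mathcal G\|_4^4\le c_2\int_\Omega\rho^2 .$$

*Proof.* In the half-plane write $y=\operatorname{Im}\zeta$ and $a=|(\varphi^{-1})'|$.

*The third norm.* Restrict a kernel bounded by $1/|z-w|$ to $z\in U$ and $s\le|z-w|<2s$. This piece has operator norm $O(s)$ and squared Hilbert–Schmidt norm $O(|U|)$. Hence

$$\|\text{piece}\|_3\lesssim(s|U|)^{1/3}. \tag{7}$$

The ratio $|B|/|A|<1$ is the pseudo-hyperbolic distance. Where it is at most $1/2$, Koebe's distortion theorem gives $|G|\lesssim1/|z-w|$, and we sum (7) over dyadic $s$. Elsewhere $|G|\lesssim|B|$, and Schur's test with weight $y^{-1/2}$ gives

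$$\iint|B|^2=\iint\frac{a(\zeta)a(\zeta')}{|\zeta-\bar\zeta'|^2}\le\pi^2\int a^2=\pi^2|\Omega|.$$

So $\|\mathcal G\|_3<\infty$. By truncating near the diagonal we also see that, for $n\ge3$ and bounded compactly supported $\chi$, $\operatorname{tr}(\chi\mathcal G)^n$ is the absolutely convergent cyclic integral of the kernel.

*Positivity.* Let $h\in C_c^\infty(\Omega)$ and $f=\mathcal Gh$. By (3), $2\bar\partial f=\bar h$, and $f\sqrt{\mathbf n}$ is real on the boundary, where $\mathbf n$ is the outward normal. Boundary statements are read after mapping to the disc, where $f$ is holomorphic across the circle. Stokes' formula for $f^2$ gives

$$2\langle h,f\rangle=\oint|f|^2|dz|\ge0. \tag{8}$$

*The operator norm.* The exterior of $\Omega$ is connected, unbounded, and within distance $2r$ of every $w\in\Omega$. Mergelyan's lemma [16, Lemma 20.2] therefore supplies functions $k_w$ such that $k_w(z)-1/(z-w)$ is bounded and holomorphic in $\Omega$, and

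$$|k_w(z)|\le \mathrm{const}\cdot\min\big(|z-w|^{-1},\,r^2|z-w|^{-3}\big)$$

with an absolute constant. The Cauchy–Pompeiu formula reads

$$f(w)^2=\frac1{2\pi i}\oint k_wf^2\,dz-\frac1\pi\int_\Omega k_wf\bar h .$$

Take absolute values, integrate over $w$, and use (8). This gives $\|f\|^2\le c_1r\|f\|\|h\|$.

*The fourth norm.* Up to an absolute factor, $\|\mathcal G\|_4^4$ is at most the cyclic integral of $\prod_{i=1}^4a(\zeta_i)/|\zeta_i-\zeta_{i+1}|$ over four points of the half-plane. The inequality of arithmetic and geometric means gives

$$\prod_i a(\zeta_i)\le\frac14\sum_ia(\zeta_i)^4\,y_i^{9/4}\prod_{j\ne i}y_j^{-3/4}.$$

Consider the term $i=1$. The measure $d\nu=y^{-3/4}d^2\zeta$ gives mass $O(R^{5/4})$ to every disc of radius $R$. So the integrals over $\zeta_2$ and $\zeta_4$ each contribute $O(|\zeta_1-\zeta_3|^{-3/4})$, with absolute constants. The integral $\int|\zeta_1-\zeta_3|^{-3/2}d\nu(\zeta_3)$ converges and equals $\mathrm{const}\cdot y_1^{-1/4}$ by scaling. We are left with $\int a^4y^2=\int_\Omega\rho^2$. ∎

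### 4.2. Comparison with the infinite lattice

The next lemma will exclude a higher peak outside the critical window. A similar division into near and far pairs is used inside the window in [13].

**Lemma 2.** *Uniformly in $L$ and in positive $\beta\ne\beta_{ONS}$, we have $\sigma^2\le\sigma_\infty^2+O(e^{-2\beta})$. If $\beta\le\beta_{ONS}-1/L$, then also $\sigma^2\ge\sigma^2_\infty-O(1)$.*

*Proof.* First let $\beta<\beta_{ONS}$, and put $\xi=1/(\beta_{ONS}-\beta)$. We treat two models together: the free model, and the model on the dual lattice with all exterior spins frozen to $+1$.

Let $d_e$ be one plus the distance from $e$ to $L\partial\Omega$. Since the boundary is Lipschitz,

$$\text{a disc of radius }R\ge s\text{ contains }O(Rs)\text{ edges with }d_e\le s. \tag{9}$$

Let $\Lambda_R$ be a box of radius $R$, and let $\phi$ be the Fortuin–Kasteleyn (FK) measure. We use the following results [17, Section 2 and Theorems 1.3, 1.6(iii), 1.13]. There are constants $c>0$ and $M\ge8$ such that, for $1\le R\le c\xi$:

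- **(P1)** Under any boundary condition, $\Lambda_{2R}\setminus\Lambda_R$ contains an open circuit around $\Lambda_R$ with probability at least $c$. The same holds for a dual circuit.
- **(P2)** $\phi(I\cap O)\asymp\phi(I)\phi(O)$ for events $I$ inside $\Lambda_{2R}$ and $O$ outside $\Lambda_{MR/2}$.
- **(P3)** The probabilities that the central edge of $\Lambda_R$ is open under wired and free conditions differ by $O(1/R)$.

Beyond the correlation length we use:

- **(P4)** In the wired box $\Lambda_{MR}$, the probability that $\Lambda_R$ is connected to $\partial\Lambda_{MR}$ tends to zero as $R/\xi\to\infty$.

For small $\beta$, (P1)–(P3) are empty statements and (P4) follows by monotonicity. We decrease $c$ when necessary.

*Step 1: loss of boundary influence.* For a function $F$ of the spins in $\Lambda_R$, let $\operatorname{osc}_RF$ be the oscillation of its conditional mean over all spin values on $\partial\Lambda_R$. It does not increase with $R$. Moreover,

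$$\operatorname{osc}_{MR}F\le\begin{cases}(1-c)\operatorname{osc}_RF,&R\le c\xi,\\ M^{-2}\operatorname{osc}_RF,&R\ge\xi/c\text{ and }\Lambda_{MR}\text{ lies inside the lattice.}\end{cases} \tag{10}$$

This follows from two standard couplings.

Without frozen spins, a spin boundary condition gives the wired FK measure conditioned on a decreasing event. Couple two such measures below the wired one, revealing the boundary cluster of the latter. If this cluster misses $\Lambda_R$, the two spin laws in $\Lambda_R$ agree. Now apply (P1) or (P4).

With frozen plus spins, couple two spin measures above the measure that has minus boundary values and no frozen spins. Reveal the outermost plus circuit of the latter. By (P1) it surrounds $\Lambda_R$ with probability bounded below, and inside it the two laws agree.

*Step 2: one edge.* Let $R\le c\xi$, and let $\Lambda_{MR}$ be centred at $e$ and lie inside the lattice. Given spins $\eta$ on $\partial\Lambda_{MR}$, the probability of spins $\tau$ on $\partial\Lambda_R$ is proportional to $w(\tau)p(\tau,\eta)$. Here $w$ is the inner partition function, and $p$ is the probability, in the wired annulus, that no open path joins opposite boundary spins.

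Let $I_\tau$ forbid such paths inside $\Lambda_{2R}$, and let $O_\eta$ forbid them outside $\Lambda_{MR/2}$. Then $p$ is comparable to the product of the annulus probabilities of $I_\tau$ and $O_\eta$. The upper bound follows from (P2). The lower bound follows from the FKG inequality and two dual circuits supplied by (P1). Hence the laws of $\tau$ for different $\eta$ have bounded ratios.

The function $h(\tau)=\langle\varepsilon_e\rangle^+_{\Lambda_R}-\langle\varepsilon_e\rangle^\tau_{\Lambda_R}$ is nonnegative by Griffiths' comparison inequality. Its mean for $\eta\equiv+1$ is $O(1/R)$ by (P3), so its mean is $O(1/R)$ for every $\eta$. Iterating (10), we obtain for some $\alpha\in(0,1)$

$$\operatorname{osc}_R\varepsilon_e\lesssim R^{-1}\min(1,\xi/R)\qquad(R\le d_e/2), \tag{11}$$

$$\operatorname{osc}_R\varepsilon_e\lesssim d_e^{-1}\big[(d_e/R)^\alpha+\min(d_e/\xi,\xi/d_e)^\alpha\big]\qquad(R\gtrsim d_e). \tag{12}$$

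*Step 3: summation.* Let $\ell=|e-e'|>0$. Call the pair near if $\ell\le d_e/10$, and far otherwise.

For a near pair put $F=(\varepsilon_e-u)(\varepsilon_{e'}-u)$, where $u$ is the infinite-volume mean. Condition outside two disjoint boxes of radius of order $\ell$ around the two edges. Then (11) gives $\operatorname{osc}_{2\ell}F\lesssim\ell^{-2}$. By (10) and (11),

$$|\operatorname{Cov}(\varepsilon_e,\varepsilon_{e'})-\operatorname{Cov}_\infty(\varepsilon_e,\varepsilon_{e'})|\lesssim\ell^{-2}(\ell/d_e)^\alpha+d_e^{-2}.$$

These errors sum to $O(L^2)$.

For a far pair, the covariance is at most the product of two oscillations (12) with $R\asymp\ell$. By (9), there are $O(Ls\cdot Rs')$ pairs with $d_e\asymp s$, $d_{e'}\asymp s'$ and $\ell\asymp R$. The bracket in (12) has a bounded sum over dyadic $s\lesssim R$. So the far pairs contribute $O(LR)$ for each dyadic $R$, and $O(L^2)$ in total.

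Thus

$$N\sigma^2=\sum_{e'=e\text{ or near}}\operatorname{Cov}_\infty(\varepsilon_e,\varepsilon_{e'})+O(L^2).$$

The upper bound follows because $\operatorname{Cov}_\infty\ge0$ and $|E|\le2N$.

For the lower bound, (11) shows that the omitted infinite-volume terms sum to $O\big(\sum_e(1+\ln_+(\xi/d_e))\big)$. This is $O(L^2)$ when $\xi\le L$. Also $|E|=2N-O(L)$.

Finally let $\beta>\beta_{ONS}$. By Kramers–Wannier duality, the covariances for $e\ne e'$, in finite and infinite volume, are $\sinh^{-2}2\beta$ times those of the high-temperature plus model just treated. The diagonal terms are at most $1-\tanh^2\beta$. This gives the error $O(e^{-2\beta})$. ∎

### 4.3. The critical window: proof of Theorem 2

Let $W$ be the Kac–Ward matrix on the oriented edges of $\mathbb Z^2$. Its entry is $e^{i\theta/2}$ for a non-reversing step with turning angle $\theta$, and zero otherwise. With $W_E$ its restriction to $E$, the Kac–Ward formula [18] is

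$$Z=2^N(\cosh\beta)^{|E|}\det(1-W_E\tanh\beta)^{1/2}.$$

Put $t_0=\tanh\beta_{ONS}=\sqrt2-1$, $T=t_0W$ and $K=T_E(1-T_E)^{-1}$.

*Step 1: bounds on $K$.* The Fourier symbol of $W$ is a diagonal unitary matrix times a Hermitian matrix with double eigenvalues $1\pm\sqrt2$. So $\|T\|=1$, as observed by Lis [19].

The symbol of $1-T$ has determinant $4t_0^2(2-\cos k_1-\cos k_2)$, and its adjugate vanishes at $k=0$. Hence the entries of $\Gamma=\lim_{s\uparrow1}(1-sT)^{-1}$ are finite combinations of first differences of the random walk potential kernel. Therefore

$$|\Gamma(e,e')|\lesssim(1+|e-e'|)^{-1}.$$

Let $P$ project onto $E$. Let $Q$ project onto the cut edges, meaning the edges outside $E$ that touch a vertex of the lattice. Deleting the cut edges separates $E$ from the rest of $\mathbb Z^2$. The Schur complement formula for $1-sT$ gives, as $s\uparrow1$,

$$1+K=P\Gamma P-P\Gamma Q\,(Q\Gamma Q)^{-1}Q\Gamma P,\qquad\|(Q\Gamma Q)^{-1}\|\le2. \tag{13}$$

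The norm bound holds because $\operatorname{Re}(1-sT)^{-1}\ge\frac12$ for any contraction $T$.

Let $P_U$ project onto a set $U$ of at most $\delta L^2$ edges of $E$, where $\delta\lesssim1$. For cut edges $b,b'$, Hölder's inequality with exponents $6$ and $6/5$ gives

$$\sum_{e\in U}|\Gamma(e,b)\Gamma(e,b')|\lesssim|U|^{1/6}(1+|b-b'|)^{-1/3}.$$

Squaring and summing with (9) gives $\|P_U\Gamma Q\|_4^4\lesssim\delta^{1/3}L^2$. Likewise $\|Q\Gamma P\|_4^4\lesssim L^2$. So the last term of (13), multiplied by $P_U$, has Hilbert–Schmidt norm $O(\delta^{1/12}L)$. The lattice version of (7) applies to $P_U\Gamma P$. Altogether,

$$\|P_UK\|_3\lesssim\delta^{1/12}L,\qquad\|K\|_3\lesssim L,\qquad\|K\|_2^2\lesssim L^2\ln L. \tag{14}$$

If $e/L$ and $e'/L$ stay in a compact subset of $\Omega$, (13) also gives

$$|K(e,e')|\lesssim(1+|e-e'|)^{-1}. \tag{15}$$

*Step 2: convergence of traces.* We use the following result of [10, 11]. At $\beta_{ONS}$, if the $e_j/L$ tend to distinct points $z_j\in\Omega$, then

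$$L^n\Big\langle\prod_{j=1}^n\big(\varepsilon_{e_j}-\tfrac1{\sqrt2}\big)\Big\rangle\to\frac{\prod_j|\varphi'(z_j)|}{(\pi i)^n}\operatorname{Pf}\Big[\frac{\mathbf 1_{a\ne b}}{w_a-w_b}\Big],$$

where $w=(\varphi(z_1),\overline{\varphi(z_1)},\dots,\varphi(z_n),\overline{\varphi(z_n)})$.

By the expansion of a Pfaffian in minors, these limits are the coefficients of $\det(1-2Y\mathbf G)^{1/2}$. Here $Y=\operatorname{diag}(y_j)$ consists of formal variables, and $\mathbf G$ has blocks $G(z_j,z_k)$, with $A$ omitted on the diagonal. So the limiting joint cumulant is the coefficient of $y_1\cdots y_n$ in $\frac12\ln\det(1-2Y\mathbf G)$.

Now apply the Kac–Ward formula with edge-dependent couplings. For $n\ge2$ distinct edges, the lattice cumulant is the same coefficient in $\frac12\ln\det(1-2YK)$, because $(1-t_0^2)/t_0=2$. Thus the cyclic traces of the $2\times2$ blocks of $LK$, summed over cyclic orders, converge to those of $G$.

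There are $2L^2$ edges per unit area of $\Omega$. Let $\chi$ be the indicator of a compact polygonal subset. For $n\ge3$, (15) and dominated convergence give $\operatorname{tr}(\chi K/2L)^n\to\operatorname{tr}(\chi\mathcal G)^n$. By (14) and Lemma 1, the cutoff $\chi$ can be removed. The determinants are locally bounded and their Taylor coefficients converge, so

$${\det}_3(1-xK/2L)\to D(x)\quad\text{locally uniformly in }\mathbb C. \tag{16}$$

*Step 3: the variance.* Let $\beta=\beta_{ONS}+x/4L$ and $v=t_0^{-1}\tanh\beta-1$. Then $2Lv\to x$, and

$$\ln Z=\mathrm{const}+|E|\ln\cosh\beta-\frac v2\operatorname{tr}K-\frac{v^2}4\operatorname{tr}K^2+\Phi_L(x),\qquad\Phi_L=\tfrac12\ln{\det}_3(1-vK).$$

By (14), the terms before $\Phi_L$ have third $\beta$-derivative $O(L^2\ln L)$. Also $\Phi_L''(0)=0$. Hence, for bounded $x$,

$$\sigma^2(\beta)-\sigma^2(\beta_{ONS})=\frac{16L^2}N\Phi_L''(x)+O\Big(\frac{\ln L}L\Big). \tag{17}$$

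With (16), this proves (6) away from the zeros of $D$.

By (8), $D$ has no zeros on $x\le0$. Take $x=-4$ and use both bounds of Lemma 2 together with (2). This gives $\sigma^2(\beta_{ONS})=\frac8\pi\ln L+O(1)$. Then (17) and the upper bound of Lemma 2 give, on any bounded range of $x\neq0$ and for large $L$,

$$\frac{16L^2}N\Phi_L''(x)\le-\frac8\pi\ln|x|+O(1). \tag{18}$$

The constant does not depend on the range.

Suppose that $D(x_0)=0$ for some $x_0>0$. Then $\Phi_L(x_0)\to-\infty$, while $\Phi_L(x_0\pm h)$ converge for small fixed $h>0$. This contradicts the upper bound (18) on the second derivative. So $D$ has no real zeros.

The statement for $C$ follows because $(\beta^2-\beta_{ONS}^2)\sigma^2=O(\ln L/L)$ in the window. ∎

## 5. The position of the peak

### 5.1. The sign inequality: proof of Theorem 3

We use primitives of products of fermions. They were introduced by Smirnov [20], and a comparison principle for a difference of two squares is due to S.C. Park (see [21]). Here we need a quadratic form with one positive and two negative squares.

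The operator $1+\mathcal Gm$ is invertible. Indeed, $\mathcal G$ is compact, and pairing $f+\mathcal Gmf=0$ with $mf$ gives $mf=0$ by (8), so $f=0$.

A conformal map multiplies $m$ and the cyclic trace by positive factors. We may therefore take $\Omega$ to be the unit disc. The function $f=G_m(\cdot,z_j)\eta$ has these properties:

- It solves $2\bar\partial f=-m\bar f$ away from $z_j$.
- It has a simple pole at $z_j$ with residue $\bar\eta/2\pi$.
- It is holomorphic across the unit circle, and $\sqrt z\,f$ is real there.

For a real combination $q=\sum c_{ij}f_if_j$ of such functions, put $\hat q=\sum c_{ij}\operatorname{Re}(f_i\bar f_j)$. Then $\bar\partial q=-m\hat q$ is real, and $zq=\hat q$ on the circle. So the form $dH=\operatorname{Re}(q\,dz)$ is closed and vanishes along the circle, and

$$|\nabla H|=|q|,\qquad\Delta H=-2m\hat q,\qquad\partial_{\mathbf n}H=\hat q\ \text{ on the circle}. \tag{19}$$

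Write $G_{ij}=G_m(z_i,z_j)$.

*Step 1: symmetry.* Take $q=fg$ with $f=G_m(\cdot,z_1)\eta_1$ and $g=G_m(\cdot,z_2)\eta_2$. The periods of $dH$ around the two poles sum to zero, so

$$\operatorname{Im}(\bar\eta_1G_{12}\eta_2+\bar\eta_2G_{21}\eta_1)=0.$$

This says that $G_{21}$ is the adjugate of the real $2\times2$ matrix $G_{12}$.

*Step 2: $\det G_{ij}<0$.* Suppose that $G_{12}$ is singular. Then so is $G_{21}$, and we can choose $\eta_1,\eta_2\ne0$ with $f(z_2)=g(z_1)=0$. Then $q=fg$ has no poles, $H$ is constant on the circle, and $|\Delta H|\le2m|\nabla H|$. The maximum principle gives $fg\equiv0$. This is impossible, because the zeros of a nontrivial solution are isolated (the similarity principle [22]).

So the determinant does not vanish as $m$ is scaled down to zero. At $m=0$ it equals $(|B|^2-|A|^2)/4\pi^2<0$.

*Step 3: choice of the quadratic form.* The product $\Pi=G_{12}G_{23}G_{31}$ has negative determinant, so its eigenvalues satisfy $\lambda_+>0>\lambda_-$. Let $\eta_1$ be an eigenvector for $\lambda_+$, and put $\eta_3=G_{31}\eta_1$ and $\eta_2=G_{23}\eta_3$.

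By Step 1, $G_{ij}\eta_j=k_{ij}\eta_i$ with real $k_{ij}$. The numbers $k_{12},k_{23},k_{31}$ are positive, with product $\lambda_+$. The numbers $k_{21},k_{32},k_{13}$ are negative, with product $\lambda_-$.

Put $f_j=G_m(\cdot,z_j)\eta_j$ and

$$q=f_1f_2-\frac{k_{21}}{k_{23}}f_2f_3-\frac{k_{12}}{k_{13}}f_3f_1 .$$

The poles at $z_1$ and $z_2$ cancel. The residue at $z_3$ is

$$\gamma=-\frac{|\eta_3|^2}{2\pi}\,\frac{\lambda_++\lambda_-}{k_{13}k_{23}}.$$

It is real and has the sign of $\operatorname{tr}\Pi$. Hence $H$ is single-valued, and $H=\gamma\ln|z-z_3|+O(1)$. We normalize $H=0$ on the circle.

The three coefficients of $q$ are positive. Its matrix thus has zero trace and positive determinant, so its signature is $(+,-,-)$. Therefore $q=g_0^2-g_1^2-g_2^2$ for some real combinations $g_k$ of the $f_j$. The triangle inequality gives

$$\hat q=|g_0|^2-|g_1|^2-|g_2|^2\le|q|.$$

By (19), $\Delta H+2m|\nabla H|\ge0$ away from $z_3$. So $H$ is a subsolution of an elliptic equation with bounded drift.

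*Step 4: the contradiction.* Suppose that $\operatorname{tr}\Pi>0$. Then $H\to-\infty$ at $z_3$. The strong maximum principle and Hopf's lemma give $\hat q=\partial_{\mathbf n}H>0$ on the whole circle.

But $e^{i\theta/2}g_0(e^{i\theta})$ is real, continuous, and changes sign when $\theta$ increases by $2\pi$. So $g_0$ vanishes at some point of the circle, and there $\hat q\le0$. This contradiction proves the theorem. ∎

### 5.2. Proof of Theorem 1

By Theorem 2, $\Psi$ is real analytic. By (18), it tends to $-\infty$ as $|x|\to\infty$.

*The high-temperature side.* Fix a number $m\ge0$. Choose nonnegative, uniformly bounded functions $m_k,b_k\in C_c^\infty(\Omega)$ with disjoint supports, converging weak-* to the constants $m$ and $1$. They can be placed on the black and white cells of finer and finer checkerboards. Theorem 3 gives

$$\frac{d^3}{ds^3}\Big|_{s=0}\ln{\det}_3\big(1+\mathcal G(m_k+sb_k)\big)=2\operatorname{tr}(\mathcal G_{m_k}b_k)^3\le0 .$$

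These determinants converge to $D(-m-s)$, locally uniformly in complex $s$. This is immediate if $\mathcal G$ is replaced by an operator of finite rank, and it extends to $\mathcal G$ by the Lipschitz property of $\det_3$. Since $D(-m)\ne0$, we conclude that

$$\Psi'(x)\ge0\quad\text{for all }x\le0. \tag{20}$$

*The slope at the critical point.* Let $d\omega=\rho^{-2}d^2z$ be the hyperbolic area. Then

$$\Psi'(0)=-\operatorname{tr}\mathcal G^3=\iiint\rho(z_1)\rho(z_2)\rho(z_3)\,F\,d\omega^3,$$

where

$$F=-\rho(z_1)\rho(z_2)\rho(z_3)\operatorname{tr}\big[G(z_1,z_2)G(z_2,z_3)G(z_3,z_1)\big].$$

The function $F$ is conformally invariant, and it is nonnegative by Theorem 3. It is not identically zero. For the points $0,u,iu$ of the disc, with $0<u<1$, formula (3) gives the trace

$$\frac2{(2\pi)^3}\Big(\frac2{1+u^4}-\frac1{u^2}\Big)=-\frac{2(1-u^2)^2}{(2\pi)^3u^2(1+u^4)}<0 .$$

Restrict $z_2,z_3$ to hyperbolic distance at most $1$ from $z_1$. By Koebe's theorem the three values of $\rho$ are then comparable, with absolute constants. By invariance, the integral of $F$ over these $z_2,z_3$ is a positive absolute constant. Hence

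$$\Psi'(0)\ge c_3\int\rho^3d\omega=c_3\int_\Omega\rho. \tag{21}$$

*The low-temperature side.* We have $\Psi'(x)=-\sum_j\mu_j^3(1-x\mu_j)^{-3}$. For $|x|\le1/(2c_1r)$, Lemma 1 gives $|x\mu_j|\le\frac12$. Weyl's inequality, Lemma 1 and $\rho\le2r$ then give

$$|\Psi'(x)-\Psi'(0)|\le14|x|\sum_j|\mu_j|^4\le28c_2\,|x|\,r\int_\Omega\rho .$$

Put $c_0=\min\{1/(2c_1),\,c_3/(56c_2)\}$. By (21), $\Psi'>0$ on $|x|\le c_0/r$. Together with (20) and analyticity, this proves (a).

*The lattice peak.* By Lemma 2 and (2), if $|\beta-\beta_{ONS}|\ge R/L$ with $R$ fixed and $L$ large, then

$$\sigma^2(\beta)\le\frac8\pi\ln(L/R)+O(1).$$

The same bound holds for $C(\beta)/\beta_{ONS}^2$, and the constants do not depend on $R$. For large $R$ these bounds lie below the values at $\beta_{ONS}$ given by Theorem 2. So both peaks lie in a bounded range of $x$, and the uniform convergence (6) proves (b). ∎

## 6. Discussion and conclusions

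Three conclusions follow.

First, the form of the first law in (1) holds for every simply connected Lipschitz shape. The shift exponent equals one, and the shift is always toward low temperature. The height of the peak is

$$C(\beta_c)=C(\beta_{ONS})+\frac{16\beta_{ONS}^2}{|\Omega|}\max\Psi+o(1)=\frac{4\beta_{ONS}^2}\pi\ln N+O(1),$$

with $\max\Psi>0$.

Second, the amplitude depends on the shape. By (5) it is never smaller than an absolute positive constant, and for rectangles it grows at least as the square root of the aspect ratio.

Third, the peaks of $C$ and $\sigma^2$ are governed by the same function. Every point of $\mathcal X$ is a strict local maximum of $\Psi$, so $C$ always has a local maximum within $o(1/L)$ of $\beta_c^*$. If $\mathcal X$ is a single point, then $\beta_c-\beta_c^*=o(1/L)$. The gap $\beta_{ONS}/4\sqrt N$ implied by (1) could persist for large $N$ only if the limiting curve had two separate maxima of exactly equal height.

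We have not proved that $\mathcal X$ is a single point, and we have not evaluated $\mathcal X$ or $c_0$ numerically. The fitted coefficient $5/4$ is therefore neither confirmed nor excluded. It can be exact only if $5\beta_{ONS}$ maximizes the function (4) for the unit square.
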